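# Stable steady states beyond the amplitude-to-oscillation-death transition in mean-field coupled networks of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all linearly stable steady states of $N$ identical Stuart-Landau oscillators under mean-field diffusive coupling, for every $N$, every coupling strength and every frequency $\omega\ge1$. Two-cluster oscillation death (OD) is limited by an exact critical cluster fraction, and nontrivial amplitude death (NT-AD) is the extreme member of the same family. The only other OD state that can be stable consists of two equal clusters and one oscillator at the origin. It is stable for some parameters if and only if $N=3$, $5$ or $7$. These results give the exact number of stable states beyond the transition from amplitude death to OD. We also show that, above an explicit coupling strength, the NT-AD attractor survives frequency mismatch.

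## I. Introduction

Coupled oscillators can stop oscillating in two ways [1]. In amplitude death (AD) they settle on one common steady state, whereas in oscillation death (OD) they split among several steady states created by the coupling. The number and the sizes of the resulting groups matter wherever OD is used as a model of differentiation. Koseska *et al.* [2] found a transition from AD to OD in mismatched oscillators, and Zou *et al.* [3] obtained it for other types of coupling.

Banerjee and Ghosh [4] showed that mean-field diffusion produces this transition in identical oscillators. They analyzed two oscillators and found a nontrivial AD (NT-AD) state, which they reported to be destroyed by mismatch. Their evidence for larger networks was numerical. Later studies of the same model [5,6] compared network simulations with the two-oscillator diagram. For related couplings, OD in networks has been treated through a two-population reduction [7] and a corrected mean-field approximation [8].

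Two general facts about clusters are also known. Near a bifurcation with permutation symmetry, the cubic normal form singles out the cluster fractions $1/3$ and $2/3$ [9,10]. Globally coupled bistable elements occupy at most three states [11], and a stable configuration has at most one element on the middle branch [12]. Neither fact decides which states are stable at a finite distance from the transition. To our knowledge, this question has remained open for the model of Ref. [4].

In this paper we answer it for every network size and all $\omega\ge1$, a range that contains the whole AD-OD transition. The main step is a monotonicity property of the sum of the three steady-state branches. It excludes every state with an oscillator on the middle branch, except for one symmetric state. We then show that this exception can be stable precisely for $N=3,5,7$, count the stable states, and examine mismatch. All results are analytical, and the classification is summarized in Sec. IV.

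## II. Mean-field coupled network and its fixed points

We consider the model of Ref. [4],
$$\dot Z_k=(1+i\omega_k-|Z_k|^2)Z_k+\epsilon\big(Q\langle x\rangle-x_k\big),\tag{1}$$
where $Z_k=x_k+iy_k$ and $\langle\cdot\rangle$ is the average over $k=1,\dots,N$. We take $N\ge2$, $\epsilon>0$ and $0<Q\le1$; at $Q=0$ the oscillators are independent. Until Sec. V, $\omega_k=\omega\ge1$. A fixed point is called *stable* when all its eigenvalues have negative real parts. We write
$$w=\omega^2,\qquad \mu=\epsilon-1-w,\qquad a=\epsilon(1-Q),\qquad \kappa=\frac{1-Q}{Q},$$
and, for each oscillator,
$$P=1-|Z|^2,\qquad W=w+P^2,\qquad E=w-2P+3P^2>0 .$$

The condition $\dot y=0$ says that $f=(P+i\omega)Z$ is real. Thus
$$x=\frac{fP}{W},\qquad y=-\frac{f\omega}{W},\qquad f^2=(1-P)W.\tag{2}$$
Since $d[(1-P)W]/dP=-E$, every real $f$ determines one $P\le1$, and hence one point $(x,y)$, smoothly. With $h=\epsilon Q\langle x\rangle$, the fixed points of (1) are exactly the solutions of
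$$H(f_k)=h,\qquad \langle f\rangle=\kappa h,\qquad H(f)\equiv\epsilon x-f=f\Big(\frac{\epsilon P}{W}-1\Big).\tag{3}$$

Next, put $\alpha=P-2x^2$, $c=P-2y^2$ and $b=w-4x^2y^2$. At fixed $h$, the Jacobian of one oscillator has the characteristic polynomial
$$p(\lambda)=(\lambda-\alpha+\epsilon)(\lambda-c)+b=\lambda^2+\tau\lambda+D,$$
where $\tau=\epsilon+2-4P$ and $D=E-\epsilon c$. From (2), $c=P-2w(1-P)/W$ and
$$H'(f)=\frac{\epsilon P}{W}-1-\frac{2\epsilon f^2(w-P^2)}{EW^2}=-\frac DE.\tag{4}$$
The mean field adds a matrix of rank one, so the characteristic polynomial of the network is
$$[1-\chi(\lambda)]\prod_k p_k(\lambda),\qquad \chi(\lambda)=\epsilon Q\Big\langle\frac{\lambda-c}{p(\lambda)}\Big\rangle.\tag{5}$$

At the origin, the factors of (5) are $\lambda^2+(\epsilon-2)\lambda-\mu$ and $\lambda^2+(a-2)\lambda+1+w-a$. The origin is therefore stable exactly when $a>2$ and $\mu<0$, which is the AD region of Ref. [4].

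For $\mu\le0$ there is no other fixed point. Indeed, for $f\ne0$ we have $W-(1+w)P=(1-P)(w-P)>0$, so $fH(f)<0$. But (3) requires $\langle fH(f)\rangle=\kappa h^2\ge0$.

From now on $\mu>0$, so that $\epsilon>2$ and $\tau>0$. Let $P_*\in(0,1)$ be the smaller root of $W=\epsilon P$, and let $f_*>0$ correspond to it. The odd function $H$ is positive on $(0,f_*)$, where
$$H=(\epsilon P-W)\,(1-P)^{1/2}\,W^{-1/2}.\tag{6}$$
Each factor is strictly log-concave for $P\in(P_*,1)$. Hence $H$ has a single critical point $f_c$ in this interval, a maximum of height $h_c$. For $f\ge f_*$ we have $H'<0$: use the first form of (4) when $P>0$, and $c<0$ when $P\le0$. Also, $H\to-\infty$ as $f\to\infty$.

Thus $H=h$ has two *outer* branches, $|f|>f_c$, on which $D>0$, and a *middle* branch, $|f|<f_c$, on which $D<0$. By the symmetry $Z\to-Z$ we may take $h\ge0$. For $h>h_c$ the only root is negative, which is incompatible with (3). For $0\le h\le h_c$ we denote the upper, middle and lower roots by $u$, $v$ and $-\ell$. They satisfy
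$$0\le v\le u\le f_*\le\ell .$$
As $h$ grows, $u$ strictly decreases while $v$ and $\ell$ strictly increase.

All three roots obey
$$x^2\le\frac4{27w},\qquad P>-1,\qquad b>0.\tag{7}$$
For $P\ge0$, the first bound follows from $x^2=P^2(1-P)/W$. A root with $P<0$ is the lower one, and it has $0<\epsilon x=h-\ell<h+u=\epsilon x(u)$, so the bound holds there too. Next, $P\le-1$ would give $x^2\ge2/(1+w)\ge1/w$, which is too large. Finally,
$$4x^2y^2\le\frac{16}{27}\,\frac{1-P}{1+P^2}\le\frac{20}{27}<w .$$

## III. Selection of stable states and two-cluster OD

Assign each oscillator to a branch and define
$$G(h)=\langle f(h)\rangle-\kappa h .$$
The fixed points with this assignment are the zeros of $G$. By (4), $\epsilon c/D=-1-df/dh$, so away from the folds
$$\chi(0)=1+QG'(h).\tag{8}$$

A cluster of $m$ oscillators contributes the factor $p^{m-1}$ to (5). A stable state therefore has at most one oscillator at $v$, since $D\le0$ there. This excludes $h=h_c$, where $u=v$: all the remaining oscillators would be at $-\ell$, giving $\langle f\rangle<0$.

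If one oscillator is on the middle branch, then $\prod_kD_k<0$. Stability requires (5) to be positive at $\lambda=0$, and hence
$$G'(h)>0.\tag{9}$$
We show that (9) fails at every such fixed point with $h>0$. The key fact is that
$$s=\frac{u+v-\ell}{h}\quad\text{is positive and strictly decreasing on }(0,h_c],\tag{10}$$
with $ds/dh<0$ in the interior.

To prove (10), note that (2) gives
$$xf=P(1-P),\qquad w-f^2=P(w-xf),\qquad f(f-x)=(1-P)(w-xf).$$
Hence $x(w-xf)^2+(f-x)(f^2-w)=0$. Substituting $x=(f+h)/\epsilon$ and $z=h^2$, we find that $u$, $v$ and $-\ell$ are roots of
$$f^5+3hf^4+(C+3z)f^3-h(\epsilon^2+4\epsilon w-z)f^2-(2\epsilon wz+\epsilon^2w\mu)f+\epsilon^2w(1+w)h,$$
where $C=\epsilon(\epsilon^2-\epsilon-2w)$. This quintic factors as
$$(f^3-shf^2-Af+Bh)(f^2+\sigma hf+\gamma),$$
with $\sigma=s+3$, $A=\ell u+v(\ell-u)>0$ and $B=uv\ell/h>0$. The factorization extends to $h_c$ by continuity. Comparing coefficients gives
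$$\gamma-A=C+z(s^2+3s+3),\tag{11a}$$
$$s\gamma+\sigma A-B=\epsilon^2+4\epsilon w-z,\tag{11b}$$
$$A\gamma-z\sigma B=2\epsilon wz+\epsilon^2w\mu,\tag{11c}$$
$$B\gamma=\epsilon^2w(1+w).\tag{11d}$$

On the middle branch $h=x(\epsilon-W/P)\le\mu x$, so (7) gives $z\le4\mu^2/27<\epsilon^2$. Since $\epsilon-2\ge\mu$, we also have
$$C=\epsilon[(\epsilon-1)(\epsilon-2)+2\mu]\ge3\epsilon\mu>20z.\tag{12}$$
Put $M=B+\epsilon^2+4\epsilon w-z$, which exceeds $B+4\epsilon w$. Equation (11d) gives $\gamma>0$. Equation (11b) reads $\sigma(\gamma+A)=M+3\gamma$, so $\sigma>0$.

We need two further inequalities:
$$\gamma>z\sigma^2,\qquad s(\gamma-A)>3A.\tag{13}$$
For the first, (11a) gives $\gamma-z\sigma^2=A+C-3sz-6z$. This is positive by (12) if $s\le0$. If $s>0$, then $sh<v$ and $A>s^2z$, so the expression exceeds $z(s-\frac32)^2+C-\frac{33}4z>0$.

For the second, (11a)–(11c) give
$$\begin{aligned}(\gamma+A)[s(\gamma-A)-3A]&=M(\gamma-A)-6A\gamma\\&\ge B[C+z(\sigma^2-9\sigma+3)]+2\epsilon w(2C-6z-3\epsilon\mu).\end{aligned}$$
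Both terms are positive by (12), because $\sigma^2-9\sigma+3\ge-69/4$. This proves (13). Since $\gamma>A$, it also shows that $s>0$.

Now differentiate (11) with respect to $z$, using $B'=-B\gamma'/\gamma$:
$$\gamma'-A'=s^2+3s+3+z(2s+3)s',\tag{14a}$$
$$(s+B/\gamma)\gamma'+\sigma A'=-1-(\gamma+A)s',\tag{14b}$$
$$(A+z\sigma B/\gamma)\gamma'+\gamma A'=2\epsilon w+\sigma B+zBs'.\tag{14c}$$
Suppose that $s'\ge0$ at some point. The three right-hand sides are then positive, negative and positive, respectively. Adding $\gamma$ times (14a) to (14c) gives $\gamma'>0$. Subtracting $\sigma$ times (14c) from $\gamma$ times (14b) gives
$$\big[s(\gamma-A)-3A+B(1-z\sigma^2/\gamma)\big]\gamma'<0 .$$
This contradicts (13), and (10) is proved.

We return to a fixed point with $h>0$, one middle oscillator, and $n_+$ and $n_-$ oscillators on the upper and lower branches. Since $u,v<\ell$ and $\langle f\rangle\ge0$, we have $n_+\ge n_-$. Moreover,
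$$N\Big(\frac Gh+\kappa\Big)=\begin{cases}(n_+-n_-)\dfrac uh+n_-s-(n_--1)\dfrac vh,&n_-\ge1,\\[2mm](n_+-1)\dfrac uh+s+\dfrac\ell h,&n_-=0.\end{cases}$$
The ratio $u/h$ decreases with $h$. Along the middle and lower branches $P$ decreases, and so does $P/W$, because $|P|<1$. Therefore $v/h=(\epsilon P/W-1)^{-1}$ increases and $\ell/h=(1-\epsilon P/W)^{-1}$ decreases.

With (10), this gives $(G/h)'<0$. Thus $G'<0$ at the fixed point, in violation of (9). A stable state with a middle oscillator must have $h=0$, and then $v=0$ and $n_+=n_-$. We examine that state in Sec. IV.

Consider now the states that use only the outer branches. By symmetry, let a fraction $n\ge1/2$ be on the upper one. Then $G=nu-(1-n)\ell-\kappa h$ strictly decreases on $[-h_c,h_c]$, and $G(0)\ge0$. There is exactly one such fixed point if $G(h_c)<0$, and none otherwise. With $\ell_c=\ell(h_c)$, the condition is
$$\boxed{\,n<n_c=\frac{\ell_c+\kappa h_c}{\ell_c+f_c}=\frac23+\frac{h_c\,[3\kappa-s(h_c)]}{3(\ell_c+f_c)}\,}\tag{15}$$
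The critical fraction $n_c$ exceeds $1/2$ and does not depend on $N$.

The case $n=1$ is NT-AD. For it, (15) reads $\kappa h_c>f_c$. The fold satisfies $D=0$, so the NT-AD boundary is the rational curve
$$\epsilon=\frac{WE}{P^3+3wP-2w},\qquad Q=\frac{2(1-P)(w-P^2)}{PE},$$
parametrized by the value of $P$ at the fold. For $\omega=2$ and $P=5/6$ this gives $(\epsilon,Q)\approx(8.04,0.299)$, in agreement with the value $8.05$ found numerically at $Q=0.3$ in Ref. [4]. In NT-AD we have $f=ax$, so $a=W/P>2$.

It remains to decide stability. For $a\ge2$ we show that a nonzero fixed point is stable if all $D_k>0$, and also if one $D_k$ is negative, the others are positive, and (9) holds. The argument is of the standard Krein-signature type.

In these cases the $p_k$ have no zeros with $\operatorname{Re}\lambda\ge0$, except for one simple zero $\lambda_0>0$ in the second case. Since $p_k(c_k)=b_k>0$, the point $\lambda_0$ is a true pole of $\chi$ and is not a zero of (5). Any eigenvalue with $\operatorname{Re}\lambda\ge0$ must therefore solve $\chi(\lambda)=1$.

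For such a solution, put $\xi_k=(\lambda-c_k)/p_k$ and $\eta_k=\sqrt{b_k}/p_k$. Then
$$\lambda\xi_k=(\alpha_k-\epsilon)\xi_k-\sqrt{b_k}\,\eta_k+\epsilon Q\langle\xi\rangle,\qquad \lambda\eta_k=\sqrt{b_k}\,\xi_k+c_k\eta_k .$$
With $X=\langle|\xi|^2\rangle$ and $Y=\langle|\eta|^2\rangle$, these equations give
$$\lambda X+\bar\lambda Y=\langle(\alpha-\epsilon)|\xi|^2\rangle+\epsilon Q|\langle\xi\rangle|^2+\langle c|\eta|^2\rangle<(1-a)X+Y\le Y-X .$$
The first inequality is strict because no $\eta_k$ vanishes and some $c_k<1$. The real part shows that $Y>X$, and the imaginary part then shows that $\lambda$ is real. Direct differentiation gives $\chi'(\lambda)=\epsilon Q(Y-X)>0$.

Thus $\chi$ can meet the level $1$ only by crossing it upward. As $\chi(\infty)=0$, there is no solution on $[0,\infty)$ in the first case, or on $(\lambda_0,\infty)$ in the second. In the second case $\chi(0)>1$ by (8), which also excludes $[0,\lambda_0)$. This proves stability.

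For $a<2$ an oscillatory instability is possible, but it is decided by a single quartic. Every remaining candidate has at most two different polynomials $p_1,p_2$, shared by $N_1$ and $N_2$ oscillators. Equation (5) becomes $p_1^{N_1-1}p_2^{N_2-1}\Phi$, where
$$\Phi=\frac{N_1\tilde p_1p_2+N_2\tilde p_2p_1}{N}=\lambda^4+d_1\lambda^3+d_2\lambda^2+d_3\lambda+d_4\tag{16}$$
and $\tilde p=\lambda^2+(a+2-4P)\lambda+E-ac$. The factors other than $\Phi$ belong to outer branches and are stable. By the Routh-Hurwitz criterion, the state is stable if and only if
$$d_1,d_3,d_4>0,\qquad d_1d_2d_3>d_3^2+d_1^2d_4.\tag{17}$$
For two equal clusters this reduces to $a+2>4P_*$, which reproduces the Hopf threshold $\epsilon_{HBS}$ of Ref. [4].

## IV. Three-cluster OD and the AD-OD transition

The last candidate has odd $N$, with $(N-1)/2$ oscillators at each of $\pm f_*$ and one at the origin. States of this mixed type have been described in other networks [13]. While we analyze this state, $P$, $E$, $c$, $\tau$ and $D$ refer to its outer clusters, so that $P=P_*$ and
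$$\epsilon=P+\frac wP,\qquad \mu=\frac{(1-P)(w-P)}P,\qquad D=\frac{2(1-P)(w-P^2)}P .$$
In (16) we have $N_1=N-1$, $N_2=1$, and
$$p_2=\lambda^2+(\epsilon-2)\lambda-\mu,\qquad \tilde p_2=\lambda^2+(a-2)\lambda+1+w-a .$$
Since $E-ac=QE+(1-Q)D>0$, the condition $d_4>0$, which is equivalent to (9), reads
$$N-1<R(a)\equiv\frac{2(w-P^2)}{w-P}\,\frac{1+w-a}{E-ac}.\tag{18}$$
The function $R$ decreases on $[0,\epsilon]$, because $D>0$ and $E>0$ imply $(1+w)c<E$. At fixed $P$, both factors of $R(0)$ decrease with $w$. Hence
$$R(a)\le R(0)\le\frac{4(1+P)}{1-2P+3P^2}<10,\tag{19}$$
where the last step is $5P^2-4P+1>0$. This excludes $N\ge11$.

Next suppose that the state is stable for $N=9$. Equations (18) and (19) force $1/3<P<1/2$. Put $\delta=w-1$ and $\rho=-c$. Then $\rho\ge2(1-P)/(1+P^2)-P>3/10$. Using $(w-P^2)/(w-P)\le1+P$ in (18), we obtain
$$(3-P)\delta+(1+P+4\rho)a<2(3P-1)(1-2P)\le\tfrac1{12}.\tag{20}$$
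In particular, $\delta+a<1/30$ and $\epsilon<103/30$. Expanding (16) gives
$$\begin{aligned}d_1&=a+w/P-3P,\\ 9d_2&=\varphi(P)+(8/P-17)\delta+(9\epsilon-15-4P+8\rho)a,\\ 9d_3&=8[(E+a\rho)(\epsilon-2)-\mu(a+2-4P)]+(2-a)(\tau-D)+\delta\tau,\end{aligned}$$
where $\varphi=8/P-44+60P-6P^2$.

In $9d_2$, the coefficients of $\delta$ and $a$ are below $7$ and $14.6+8\rho$. Each is less than seven times its counterpart in (20), so $9d_2<\varphi+7/12$. The function $\varphi$ is convex on this interval, with
$$\varphi(1/3)=-2/3,\qquad \varphi(2/5)=-24/25,\qquad \varphi(1/2)=1/2 .$$
For $P\le2/5$ it follows that $d_2<0$, contradicting (17).

For $P>2/5$ we have $9d_2<13/12$ and $d_1<7/5$, so $9d_1d_2<1.52$. In this range $\epsilon-2\ge\mu\ge1/2$ and
$$\tau-D=2-P-2P^2-w(1/P-2)>29/60 .$$
Therefore
$$9d_3>8\mu(3P^2+2P-1-a)+\frac{59}{30}\cdot\frac{29}{60}>0.98+0.95 .$$
Thus $d_1d_2<d_3$, which again contradicts (17). The case $N=9$ is excluded.

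For $N=5$ and $N=7$, stable examples exist at $Q=1$:

| $N$ | $\omega^2$ | $\epsilon$ | $P_*$ | $\Lambda$ | Positive multiple of $\Phi$ |
|---|---|---|---|---|---|
| 5 | $15/8$ | $31/4$ | $1/4$ | $4\lambda$ | $5\Lambda^4+135\Lambda^3+96\Lambda^2+1270\Lambda+204$ |
| 7 | $60/49$ | $32/7$ | $2/7$ | $7\lambda$ | $7\Lambda^4+168\Lambda^3+79\Lambda^2+834\Lambda+160$ |

For coefficients $e_0,\dots,e_4$, the last condition of (17) is $e_1e_2e_3>e_0e_3^2+e_1^2e_4$. It reads $16\,459\,200>11\,782\,400$ in the first row and $11\,068\,848>9\,384\,732$ in the second. By continuity, both states remain stable for nearby parameters, including some with $Q<1$.

Finally, let $a\ge2$, where (18) is necessary and sufficient by Sec. III. We have
$$E-2c=w-1+(1-P)L,\qquad L=1-3P+4w/W>0 .$$
Hence $R(a)\le R(2)<2(1+P)<4$, and only $N=3$ is possible. The inequality $R(2)>2$ is equivalent to $P(w-1)>(w-P)L$. It forces $w>1$ and $L<P$, so that $4w/W<3$ and $w<3$. Conversely, it holds for every $1<w<3$ when $P$ is close to $1$. This gives stable examples for $N=3$.

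We can now summarize the classification for all $N\ge2$, $\omega\ge1$, $\epsilon>0$ and $0<Q\le1$.

**(i)** For $\epsilon\le1+\omega^2$ the origin is the only fixed point. It is stable exactly when $a>2$ and $\epsilon<1+\omega^2$.

**(ii)** For $\epsilon>1+\omega^2$, an assignment of the oscillators to the two outer branches gives a fixed point if and only if its larger fraction is below the value $n_c$ of Eq. (15). This fixed point is unique. It is always stable for $a\ge2$, and for $a<2$ it is stable exactly when (17) holds.

**(iii)** The only other fixed point that can be stable is the symmetric three-cluster state, and it is stable exactly when (17) holds. This occurs for some parameters if and only if $N\in\{3,5,7\}$.

**(iv)** For $a\ge2$ the three-cluster state is stable exactly when $N=3$ and $R(a)>2$. This occurs for some $\epsilon$ and $Q$ if and only if $1<\omega^2<3$.

The AD-OD transition takes place for $Q<Q^*=(\omega^2-1)/(\omega^2+1)$ [4], and then $a>2$ for all $\epsilon>1+\omega^2$. Beyond the transition, the exact number of stable steady states is therefore
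$$\mathcal N=\sum_{\substack{0\le m\le N\\ \max(m,\,N-m)<n_cN}}\binom Nm,\tag{21}$$
plus six when $N=3$ and $R(a)>2$. The sum equals $2^N$ exactly when NT-AD is stable.

Close to the transition,
$$H=\frac{\mu f}{1+w}-\frac{\epsilon(w-1)f^3}{(1+w)^3}+O(f^5).$$
Rescaling $f$ by $\sqrt\mu$ reduces this to a cubic as $\mu\to0$. Hence $\ell_c/f_c\to2$, $h_c/f_c\to0$ and $n_c\to2/3$, which is the normal-form value [9,10].

Equation (15) also controls $n_c$ far from the transition. Comparing (9) and (18) for $N=3$ shows that $R(a)>2$ is equivalent to $s(0^+)>3\kappa$. For $\omega^2\ge3$ and $a\ge2$, statement (iv) and (10) therefore give $n_c>2/3$. Every split between $1:2$ and $2:1$ is then stable, and Hoeffding's inequality [14] gives
$$\mathcal N\ge2^N\big(1-2e^{-N/18}\big).$$
In contrast, for ordinary diffusive coupling ($Q=1$) we have $\kappa=0$, and (10) gives $n_c<2/3$. In that case no stable steady state has a cluster containing two thirds or more of the network, however strong the coupling.

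## V. Parameter mismatch

Now let $1\le\omega_k\le\Omega$, $Q<1$ and $\epsilon>1+\Omega^2$. Each oscillator has its own upper branch $u_k(h)$ and its own fold height. Let $h_m$ be the smallest of these heights. As in Sec. III, a fixed point with all oscillators on their upper branches exists if and only if
$$\langle u(h_m)\rangle<\kappa h_m.\tag{22}$$

Under (22), every assignment to the outer branches has a strictly decreasing $G$ with $G(h_m)<0<G(-h_m)$. All $2^N$ assignments therefore give fixed points. In the all-upper state, $x_k>0$, $f_k/x_k=W_k/P_k>2$ and $\langle f\rangle=a\langle x\rangle$, so $a>2$. The bounds (7) apply to each oscillator separately, and the stability argument of Sec. III does not use equal frequencies. Hence *all these $2^N$ states are stable*.

There is a simple sufficient condition for (22). We have $u_k\le f_{*k}<\Omega$ for $h\ge0$. Evaluating (6) at $P=1/2$ gives $h_m\ge(\epsilon/2-V)/\sqrt{2V}$, where $V=\Omega^2+1/4$. Since $2\Omega\sqrt{2V}<3V$, condition (22) holds whenever
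$$\epsilon\ge\frac{2+Q}{1-Q}\Big(\Omega^2+\frac14\Big).\tag{23}$$
This bound is independent of $N$ and of how the frequencies are distributed in $[1,\Omega]$. Because $G'<0$, the all-upper state depends smoothly on the frequencies, and it coincides with NT-AD when they are equal. Mismatch thus removes the exact homogeneity of NT-AD but leaves the attractor in place.

As an example, take $\omega_1=2$, $\omega_2=2.2$ and $Q=0.3$, for which Ref. [4] reported no such state, and let $\epsilon=11$. Equation (6) gives $H>0.6$ for both oscillators at $P=0.8$. It gives $H<0.6$ at $P=1/2$ for the first and at $P=2/3$ for the second. By (2), $u_1(0.6)<1.46$ and $u_2(0.6)<1.33$. Their mean is below $0.6\kappa=1.4$, so (22) holds and the continuation of NT-AD is stable. A likely reason it was not seen is that mismatch unfolds the pitchfork and disconnects this stable branch from the branch that leaves the origin.

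## VI. Conclusion

We have classified the stable steady states of identical mean-field coupled Stuart-Landau oscillators for every network size and all $\omega\ge1$. Two-cluster OD and NT-AD form one family, bounded by the critical fraction (15). A third cluster is possible only in networks of three, five or seven oscillators, and it always consists of one oscillator at the origin. The number of stable states beyond the AD-OD transition is given exactly by (21), with the stated correction for $N=3$. Above the coupling (23), the NT-AD attractor persists under mismatch together with $2^N-1$ other stable states.

For $\epsilon(1-Q)<2$ our criterion is the exact algebraic test (17) rather than a closed-form threshold. We have not classified the steady states for $\omega<1$ or all those of mismatched networks, and we make no claim about oscillatory attractors or basin sizes.
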